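# The de Jongh Property for All Intermediate Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jongh's theorem says that Heyting arithmetic ($\mathsf{HA}$) proves no propositional schemes beyond those of intuitionistic logic. De Jongh, Verbrugge and Visser conjectured that this persists when the logic is strengthened: for every intermediate logic $\Lambda$, the propositional logic of $\mathsf{HA}$ extended by $\Lambda$ is exactly $\Lambda$. They proved it for logics with the finite model property. This paper proves the conjecture in full, by using control statements to place finitely many models of arithmetic on an arbitrary general frame. Three results are obtained: 1) a single substitution of $\Pi_2$ sentences witnesses the conjecture for all logics at once, and this complexity is optimal, 2) every countable Heyting algebra is the Lindenbaum algebra of an extension of $\mathsf{HA}$, and 3) given infinitely many inaccessible cardinals, the analogue of the conjecture holds for constructive set theory $\mathsf{CZF}$.

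## 1 Introduction

A constructive theory is specified by two choices: its mathematical axioms and the logic used to reason from them. These choices can interact, since axioms may yield logical principles that were never assumed. The best-known case is the derivation of the excluded middle from the axiom of choice. A basic question about a theory is therefore whether its axioms leave the chosen logic unchanged.

**The de Jongh property.** The *propositional logic* $\mathrm{Log}(U)$ of a theory $U$ consists of the propositional formulas all of whose substitution instances are provable in $U$. De Jongh [12] showed that $\mathrm{Log}(\mathsf{HA})$ is intuitionistic logic $\mathsf{IPC}$. For an intermediate logic $\Lambda$, let $U(\Lambda)$ be $U$ with all instances of $\Lambda$ as further axioms. Then $U$ has the *de Jongh property* for $\Lambda$ if $\mathrm{Log}(U(\Lambda))=\Lambda$.

De Jongh, Verbrugge and Visser [13] conjectured that $\mathsf{HA}$ has this property for every intermediate logic, and proved it for logics with the finite model property. To our knowledge, this has remained the best result. It leaves out continuum many logics, including those that are not complete for any class of Kripke frames [17, 20].

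**Example 1.1.** The property is fragile. Let $\mathsf{KC}$ be $\mathsf{IPC}$ plus $\neg p\vee\neg\neg p$, and let $\mathsf{MP}$ be Markov's principle. The logic of $\mathsf{HA}+\mathsf{MP}$ is $\mathsf{IPC}$ [21]. Adding $\mathsf{KC}$ to this theory, however, gives full classical logic (Proposition 3.3).

**Controlling truth values.** To show $\varphi\notin\mathrm{Log}(\mathsf{HA}(\Lambda))$, we need a model of $\mathsf{HA}$ that refutes an instance of $\varphi$ and satisfies all instances of $\Lambda$. The second demand is automatic on a frame that validates $\Lambda$. In general, we only have a *general* frame, on which $\Lambda$ holds for certain admissible sets. Every arithmetical formula must then define an admissible set, although quantifiers are interpreted by infinite unions and intersections.

Our starting point is the method by which Piribauer and Zschuppe [19], following Hamkins and Löwe [9], bound the modal logic of a model construction from above. One finds *control statements*, whose truth values can be steered by the construction, and uses them to label frames. Our construction is the passage to an end extension whose theory is definable in the original model, and our control statements are independent switches.

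A formula with $k$ variables has only $2^k$ truth patterns, however large the frame is. We let $k$ switches count in binary along a chain of $2^k$ models of Peano arithmetic, and give each node the model whose number is its pattern. As only finitely many models are used, each formula takes only finitely many truth values. The infinite unions and intersections are thus finite ones, and they stay admissible.

**Example 1.2.** The formula $(p_0\to p_1)\vee(p_1\to p_0)$ fails on the diamond with root $r$, incomparable nodes $a,b$ and top $t$, where $p_0$ holds at $a,t$ and $p_1$ at $b,t$. Read in binary, the patterns of $r,a,b,t$ are $0,1,2,3$. Take end extensions $M_0\subseteq M_1\subseteq M_2\subseteq M_3$ and $\Pi_2$ sentences $P_0,P_1$ such that $P_0$ is true just in $M_1,M_3$ and $P_1$ just in $M_2,M_3$. Along the chain, $P_0$ is switched on, off and on again. Since $a$ does not see $b$, the frame never sees it being switched off, and each $P_i$ is forced exactly where $p_i$ holds.

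**Contributions.** Our main results, summarized in Table 1, are the following.

1. $\mathsf{HA}$ has the de Jongh property for every intermediate logic. This remains true after adding the excluded middle for $\Sigma_n$ formulas. One substitution serves all logics and all formulas (Theorem 4.10).
2. The Lindenbaum algebras of the extensions of $\mathsf{HA}(\Lambda)$ are exactly the countable Heyting algebras that validate $\Lambda$ (Theorem 4.11).
3. If there are infinitely many inaccessible cardinals, then $\mathsf{CZF}$ has the de Jongh property for every intermediate logic (Theorem 4.12).

The first and third results are instances of a general criterion (Theorem 4.5), which applies to other theories as well.

| theory $U$ | $\mathrm{Log}(U(\Lambda))$ | substitution | reference |
|---|---|---|---|
| $\mathsf{HA}$ | $\Lambda$, for all $\Lambda$ | $\Pi_2$ (optimal) | Thm. 4.10, Cor. 3.4 |
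| $\mathsf{HA}+\Sigma_n\text{-}\mathsf{LEM}$ | $\Lambda$, for all $\Lambda$ | $\Pi_{n+2}$ | Thm. 4.10 |
| $\mathsf{CZF}$ | $\Lambda$, for all $\Lambda$, given inaccessibles | $\Pi_3$ | Thm. 4.12 |

*Table 1. Overview of the results.*

**Related work.** Smoryński [21] proved de Jongh's theorem using Kripke models whose nodes are models of arithmetic definable in one another. Friedman [5] found a single $\Pi_2$ substitution for $\mathsf{IPC}$. The closest work to ours is [13]. Models of this kind, controlled by $\Pi_2$ sentences, come from this line of research, and we claim no novelty for them or for the case of finite frames. What is new is the passage to arbitrary general frames. The finiteness that permits it is akin to that behind bounded bisimulations [22].

Our switches are a version of the familiar Orey sentences that inspect the first inconsistent fragment of arithmetic (see [16]). Hamkins [7] studies arithmetical switches for end extensions, and [8] develops the general theory of control statements.

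De Jongh and Visser [14] study which Heyting algebras *embed* into Lindenbaum algebras of arithmetical theories. Theorem 4.11 asks instead for an isomorphism, and allows the theory to vary.

In set theory, Passmann [18] proved the de Jongh property of $\mathsf{IZF}$ and $\mathsf{CZF}$ for logics of classes of finite trees. Kripke models with classical domains are due to Iemhoff [10]. Iemhoff and Passmann [11] combine them with the buttons of [9] to treat Kripke–Platek set theory.

## 2 Preliminaries

We refer to [3] for intermediate logics and to [6] for arithmetic.

**Intermediate logics.** An *intermediate logic* is a set of propositional formulas in $p_0,p_1,\dots$ that lies between $\mathsf{IPC}$ and classical logic and is closed under modus ponens and substitution. A Heyting algebra *validates* $\Lambda$ if every member of $\Lambda$ has value $1$ under every assignment. The Lindenbaum algebra of $\Lambda$ validates $\Lambda$, and the assignment $p_i\mapsto[p_i]$ gives every formula outside $\Lambda$ a value other than $1$.

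**General frames.** For a Heyting algebra $H$, let $W_H$ be its set of prime filters, ordered by inclusion, and let $\hat h=\{w\in W_H\mid h\in w\}$. The upsets of $W_H$ form a Heyting algebra with
$$X\Rightarrow Y=\{w\mid \text{every } v\supseteq w \text{ in } X \text{ is in } Y\},$$
and $h\mapsto\hat h$ embeds $H$ into it. The sets $\hat h$ are called *admissible*. They are closed under finite unions, finite intersections and $\Rightarrow$.

**Theories.** Theories are over intuitionistic predicate logic with equality. $\mathsf{HA}$ has the language $0,S,+,\cdot,<$, the usual quantifier-free axioms for these symbols, and induction for all formulas. $\mathsf{PA}$ is its classical version. The *Lindenbaum algebra* of a theory consists of its sentences modulo provable equivalence.

In arithmetic and in set theory, $\Sigma_0=\Pi_0=\Delta_0$ is the class of formulas with bounded quantifiers only. The classes $\Sigma_n$ and $\Pi_n$ consist of the usual prenex formulas over $\Delta_0$, with possibly empty quantifier blocks. $\Sigma_n\text{-}\mathsf{LEM}$ is the scheme $A\vee\neg A$ for $A\in\Sigma_n$. We write $M\prec_n N$ if $N$ is an end extension of $M$ and both satisfy the same $\Sigma_n$ formulas with parameters in $M$. Every end extension satisfies $M\prec_0N$.

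**Kripke models.** A *Kripke model* assigns a classical structure $N_w$ to each node $w$ of a partial order, such that $N_w$ is a substructure of $N_v$ for $w\le v$. An atomic formula is forced at $w$ if it is true in $N_w$. The other clauses of the forcing relation $\Vdash$ are the usual ones. We use two standard facts.

**Lemma 2.1.** *Suppose that $N_w\prec_nN_v$ whenever $w\le v$. Then a $\Pi_{n+2}$ formula is forced at $w$ iff it is true in $N_v$ for all $v\ge w$. Moreover, every node forces $\Sigma_n\text{-}\mathsf{LEM}$.*

*Proof.* Call a formula *local* if, at every node and for all parameters, it is forced iff it is true. All $\Delta_0$ formulas are local, by induction, since they are absolute and their quantifiers range over the same elements at later nodes. If $B$ is local, then so is $\exists\bar xB$, and $\forall\bar xB$ is forced at $w$ iff it is true at all $v\ge w$. When $\forall\bar xB$ is $\Pi_n$, the latter means that it is true at $w$. Hence all $\Sigma_{n+1}$ formulas are local, and the first claim follows. A $\Sigma_n$ formula that is false at $w$ is false at all later nodes, so its negation is forced. ∎

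For a sentence $R$, the *Friedman translation* $A^R$ replaces each atomic subformula $\alpha$ of $A$, including $\bot$, by $\alpha\vee R$. The following is proved by a direct induction on $A$.

**Lemma 2.2** (Pruning [4]). *If $w\Vdash R$, then $w\Vdash A^R$. Otherwise, $w\Vdash A^R$ iff $w$ forces $A$ in the model obtained by deleting all nodes that force $R$.*

## 3 The logic of a theory over an intermediate logic

We first fix the definitions. We then record some easy lower bounds, which show what can and cannot be expected.

### 3.1 Defining the logic

**Definition 3.1.** An *instance* of $\Lambda$ is the universal closure of $\psi(A_1,\dots,A_m)$, where $\psi\in\Lambda$ and the $A_i$ are formulas, possibly with free variables. The theory $U(\Lambda)$ extends $U$ by all instances of $\Lambda$. The logic $\mathrm{Log}(U)$ is the set of formulas $\varphi(p_0,\dots,p_{k-1})$ such that $U\vdash\varphi(P_0,\dots,P_{k-1})$ for all sentences $P_i$.

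One could allow only sentences in the instances of $\Lambda$, or allow open formulas in the definition of $\mathrm{Log}$. Either change can only shrink $\mathrm{Log}(U(\Lambda))$, so our upper bounds cover these variants too.

### 3.2 Lower bounds

The first bound holds by definition.

**Proposition 3.2.** *For every $U$ and $\Lambda$, we have $\Lambda\subseteq\mathrm{Log}(U(\Lambda))$.*

Arithmetic can push the logic above this bound. Let $\mathrm{Dec}(A)$ be $\forall x(A\vee\neg A)$, and let $\mathsf{MP}$ be the scheme $\mathrm{Dec}(A)\wedge\neg\neg\exists xA\to\exists xA$ for all formulas $A$.

**Proposition 3.3.**

1. *$(\mathsf{HA}+\mathsf{MP})(\mathsf{KC})$ proves the excluded middle for all formulas.*
2. *$\mathsf{HA}(\mathsf{KC})$ proves $\mathrm{Dec}(A)\wedge\mathrm{Dec}(B)\to(\exists xA\to\exists xB)\vee(\exists xB\to\exists xA)$.*

*Proof.* (1) Use induction on formulas, where only the quantifiers need attention. If $A$ is decidable, then $\neg\exists xA\vee\neg\neg\exists xA$ and $\mathsf{MP}$ decide $\exists xA$. In the same way they decide $\exists x\neg A$, and hence $\forall xA$.

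(2) Let $E$ be $\exists x(A(x)\wedge\forall y{<}x\,\neg B(y))$. If $\neg E$, then a bounded search below any witness of $A$ finds a witness of $B$. Now suppose $\neg\neg E$ and $B(y)$. If no $x\le y$ satisfied $A$, we would have $\neg E$. So a bounded search finds a witness of $A$. ∎

**Corollary 3.4.** *The formula $(p_0\to p_1)\vee(p_1\to p_0)$ is not in $\mathsf{KC}$, but $\mathsf{HA}(\mathsf{KC})$ proves all its instances by $\Sigma_2$ sentences.*

*Proof.* The formula fails on the diamond, which validates $\mathsf{KC}$. In $\mathsf{HA}$, every $\Pi_1$ formula is equivalent to a negation, so it is decidable in $\mathsf{HA}(\mathsf{KC})$. Contract the existential quantifiers by pairing and apply Proposition 3.3(2). ∎

Thus $\Pi_2$ is the least prenex class that could witness the conjecture.

## 4 Upper bounds

Section 4.1 reduces the de Jongh property to the existence of certain control statements. Section 4.2 supplies them for arithmetic and for set theory.

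### 4.1 Control statements

**Towers and level maps.** The following models may have infinitely many nodes, but they use only finitely many structures.

**Definition 4.1.** A *tower* is a finite chain $\bar M=(M_0\subseteq\dots\subseteq M_r)$ of end extensions. A *level map* on a Heyting algebra $H$ is a function $\ell\colon W_H\to\{0,\dots,r\}$ such that each set
$$C_j=\{w\mid\ell(w)\ge j\}$$
is admissible. In particular, $\ell$ is monotone. The Kripke model $K(\bar M,\ell)$ assigns $M_{\ell(w)}$ to the node $w$.

For $\bar a$ in $M_j$, we put $\|A(\bar a)\|_j=\{w\in C_j\mid w\Vdash A(\bar a)\}$. The *value* of a sentence $A$ is $\|A\|_0$.

**Lemma 4.2.** *For each formula $A(\bar x)$, the sets $\|A(\bar a)\|_j$ are admissible, and only finitely many of them occur as $j$ and $\bar a$ vary.*

*Proof.* We use induction on $A$. An atomic formula gives $C_j$ or $\emptyset$. Conjunction and disjunction give intersection and union. For the remaining cases, the forcing clauses yield
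$$\|(B\to D)(\bar a)\|_j=C_j\cap\big(\|B(\bar a)\|_j\Rightarrow\|D(\bar a)\|_j\big),$$
$$\|\exists yB(y,\bar a)\|_j=\bigcup_{i\ge j}\ \bigcup_{b\in M_i}\|B(b,\bar a)\|_i,$$
$$\|\forall yB(y,\bar a)\|_j=C_j\cap\bigcap_{i\ge j}\ \bigcap_{b\in M_i}\big(C_i\Rightarrow\|B(b,\bar a)\|_i\big).$$
By the induction hypothesis, the terms of these unions and intersections come from a finite family of admissible sets that does not depend on $\bar a$. So the results are admissible, and there are only finitely many of them. ∎

**Proposition 4.3.** *If $H$ validates $\Lambda$, then $K(\bar M,\ell)$ forces every instance of $\Lambda$.*

*Proof.* Let $\psi(p_1,\dots,p_m)\in\Lambda$, let $A_1,\dots,A_m$ be formulas, let $\ell(w)=j$, and let $\bar a$ be in $M_j$. By Lemma 4.2, $\|A_i(\bar a)\|_j=\hat g_i$ for some $g_i\in H$. Every node above $w$ lies in $C_j$, so it forces $A_i(\bar a)$ iff it contains $g_i$. By induction on propositional formulas, $w$ forces $\psi(A_1(\bar a),\dots,A_m(\bar a))$ iff $\psi(g_1,\dots,g_m)\in w$. This element is $1$. ∎

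**Counters.** It remains to give sentences prescribed values. Let $\mathrm{bit}_i(j)$ be the coefficient of $2^i$ in the binary expansion of $j$.

**Definition 4.4.** Sentences $P_0,\dots,P_{k-1}$ in $\Pi_{n+2}$ form a *counter* on a tower $M_0\prec_n\dots\prec_nM_{2^k-1}$ if, for all $i<k$ and $j<2^k$,
$$M_j\models P_i\iff\mathrm{bit}_i(j)=1.$$

**Theorem 4.5.** *Let $U$ be a theory and $P_0,P_1,\dots$ be $\Pi_{n+2}$ sentences. Suppose that for each $k$ the first $k$ of them form a counter on a tower $\bar M$ such that every model $K(\bar M,\ell)$ forces $U$. Then, for every intermediate logic $\Lambda$ and every $\varphi(p_0,\dots,p_{k-1})$,*
$$U(\Lambda)\vdash\varphi(P_0,\dots,P_{k-1})\iff\varphi\in\Lambda.$$

*Proof.* One direction is Proposition 3.2. For the other, let $\varphi\notin\Lambda$. Let $H$ be the Lindenbaum algebra of $\Lambda$, put $h_i=[p_i]$, and define
$$\ell(w)=\sum\{2^i\mid i<k,\ h_i\in w\}.$$
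This is a level map, because
$$C_j=\bigcup_{j\le j'<2^k}\ \bigcap\{\hat h_i\mid\mathrm{bit}_i(j')=1\}.$$
Take the tower for $k$. The model $K(\bar M,\ell)$ forces $U$ by assumption, and it forces all instances of $\Lambda$ by Proposition 4.3.

We have $M_{\ell(v)}\models P_i$ iff $h_i\in v$. By Lemma 2.1, $w\Vdash P_i$ iff $h_i\in v$ for all $v\supseteq w$, that is, iff $h_i\in w$. So the value of $\varphi(P_0,\dots,P_{k-1})$ is $\hat g$ for $g=\varphi(h_0,\dots,h_{k-1})$. Since $g\ne1$, some node does not force this sentence. By soundness, $U(\Lambda)$ does not prove it. ∎

### 4.2 Upper bounds

**Heyting arithmetic.** We build counters from switches. It is convenient to work with models of $T=\mathsf{PA}+\neg\mathrm{Con}(\mathsf{PA})$, which is consistent by Gödel's theorem.

**Definition 4.6.** An *operator* $J$ assigns to each model $M$ of $T$ an end extension $J(M)\models T$. It also assigns to each formula $\chi(\bar x)$ a formula $\chi^J(\bar x)$, independent of $M$, such that
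$$J(M)\models\chi(\bar a)\iff M\models\chi^J(\bar a)\qquad\text{for all }\bar a\text{ in }M.$$
It is *$n$-elementary* if $M\prec_nJ(M)$ for all $M$.

Sentences $P_0,P_1,\dots$ in $\Pi_{n+2}$ are *independent $n$-switches* if, for all $k$ and $j<2^k$, there is an $n$-elementary operator $J$ such that, for all $M$ and all $i<k$, we have $J(M)\models P_i$ iff $\mathrm{bit}_i(j)=1$.

Operators are closed under composition. The next lemma is proved in Appendix A.

**Lemma 4.7.** *For every $n$, there are independent $n$-switches.*

A tower is *generated* by $M_0\models T$ and operators $J_1,\dots,J_r$ if $M_j=J_j(M_{j-1})$ for $1\le j\le r$. For $j\le i$, define translations by
$$\chi^{[i,i]}=\chi,\qquad\chi^{[j-1,i]}=(\chi^{[j,i]})^{J_j}.$$
Then $M_i\models\chi(\bar a)$ iff $M_j\models\chi^{[j,i]}(\bar a)$, for $\bar a$ in $M_j$.

Given such a tower and a level map $\ell$ on $H$, we express forcing at $w$ by classical formulas $A_w$. For atomic $A$, let $A_w=A$. Let the operation commute with $\wedge$, $\vee$ and $\exists$, and put
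$$(B\to D)_w=\bigwedge_{v\supseteq w}(B_v\to D_v)^{[\ell(w),\ell(v)]},\qquad(\forall yB)_w=\bigwedge_{v\supseteq w}(\forall yB_v)^{[\ell(w),\ell(v)]}.$$
Conjuncts are listed without repetition and in a fixed order. By induction on $A$, these conjunctions are finite and the set $\{A_w\mid w\in W_H\}$ is finite.

Let $\Gamma(A)$ consist of the formulas $A_v$, $B_v\to D_v$ and $\forall yB_v$, where $v\in W_H$, and where $B\to D$ and $\forall yB$ range over the subformulas of $A$. This set is finite too. We state the next lemma in the generality needed in Appendix B.

**Lemma 4.8.** *Let $(N_w)$ be any Kripke model on $W_H$ such that, for all $\chi\in\Gamma(A)$, all $w\subseteq v$ and all $\bar a$ in $N_w$,*
$$N_v\models\chi(\bar a)\iff N_w\models\chi^{[\ell(w),\ell(v)]}(\bar a).\tag{$*$}$$
*Then $w\Vdash A(\bar a)$ iff $N_w\models A_w(\bar a)$. In particular, this holds in $K(\bar M,\ell)$ for every $A$.*

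*Proof.* We use induction on the subformulas of $A$. The cases of atoms, $\wedge$, $\vee$ and $\exists$ are immediate. By the induction hypothesis, $w\Vdash\forall yB(y,\bar a)$ iff $N_v\models\forall yB_v(y,\bar a)$ for all $v\supseteq w$. By $(*)$, this says that $N_w\models(\forall yB)_w(\bar a)$. Implication is treated in the same way. ∎

**Proposition 4.9.** *If $\bar M$ is generated by operators, then every model $K(\bar M,\ell)$ forces $\mathsf{HA}$.*

*Proof.* The quantifier-free axioms are forced by Lemma 2.1. For induction, suppose that $w$ forces $A(0,\bar a)$ and $\forall x(A(x,\bar a)\to A(Sx,\bar a))$, and let $v\supseteq w$. The set
$$\{b\in M_{\ell(v)}\mid v\Vdash A(b,\bar a)\}$$
contains $0$ and is closed under $S$. By Lemma 4.8, it is defined in $M_{\ell(v)}$ by $A_v(x,\bar a)$. Since $M_{\ell(v)}\models\mathsf{PA}$, it is the whole model. Hence $w\Vdash\forall xA(x,\bar a)$. ∎

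We can now prove the conjecture. It is the case $n=0$ of the following theorem.

**Theorem 4.10.** *For every $n$, there are $\Pi_{n+2}$ sentences $P_0,P_1,\dots$ such that, for every intermediate logic $\Lambda$ and every $\varphi(p_0,\dots,p_{k-1})$,*
$$(\mathsf{HA}+\Sigma_n\text{-}\mathsf{LEM})(\Lambda)\vdash\varphi(P_0,\dots,P_{k-1})\iff\varphi\in\Lambda.$$
*In particular, $\mathrm{Log}(\mathsf{HA}(\Lambda))=\Lambda$ for every intermediate logic $\Lambda$.*

*Proof.* Let the $P_i$ be independent $n$-switches, and fix $k$. For $j<2^k$, let $J_j$ be an $n$-elementary operator that sets the first $k$ switches to the bits of $j$. Take any $M\models T$, and put $M_0=J_0(M)$ and $M_j=J_j(M_{j-1})$. Then $P_0,\dots,P_{k-1}$ form a counter on this tower. Every model $K(\bar M,\ell)$ forces $\mathsf{HA}$ by Proposition 4.9, and forces $\Sigma_n\text{-}\mathsf{LEM}$ by Lemma 2.1. Apply Theorem 4.5. ∎

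**Lindenbaum algebras.** A single counter names finitely many elements of $H$. To name all of them, we split each level of the tower in two, again and again. Each splitting uses a switch so complex that the sentences considered so far cannot detect it. The proof is in Appendix B.

**Theorem 4.11.** *Let $\Lambda$ be an intermediate logic. A Heyting algebra is isomorphic to the Lindenbaum algebra of an extension of $\mathsf{HA}(\Lambda)$ in the language of arithmetic iff it is countable and validates $\Lambda$.*

**Constructive set theory.** Here the counter records the number of inaccessible cardinals. The proof is in Appendix C.

**Theorem 4.12.** *Assume that there are infinitely many inaccessible cardinals. Then there are $\Pi_3$ sentences $P_0,P_1,\dots$ of set theory such that, for every intermediate logic $\Lambda$ and every $\varphi(p_0,\dots,p_{k-1})$,*
$$\mathsf{CZF}(\Lambda)\vdash\varphi(P_0,\dots,P_{k-1})\iff\varphi\in\Lambda.$$
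*The same holds after adding Power Set and $\Sigma_1\text{-}\mathsf{LEM}$ to $\mathsf{CZF}$.*

## 5 Conclusion

We proved that $\mathsf{HA}$ has the de Jongh property for every intermediate logic, with one substitution of optimal prenex complexity. The method also realizes every countable Heyting algebra as a Lindenbaum algebra, and it extends to $\mathsf{CZF}$ under a large cardinal assumption. We do not know whether that assumption can be removed.

**Discussion of the results.** The proof uses no completeness property of $\Lambda$. The control statements only have to label a finite chain, and the rest of the frame is handled by Lemma 4.2. For $\Lambda=\mathsf{IPC}$, Theorem 4.11 shows that the free Heyting algebra on countably many generators is a quotient of the Lindenbaum algebra of $\mathsf{HA}$. Being free, it is then a retract, and not only a subalgebra as in [5].

Two natural strengthenings are false. By Proposition 3.3(1), the full Markov principle cannot be added to the base theory. Nor does the theorem lift to predicate logic. The scheme in Proposition 3.3(2) is provable in $\mathsf{HA}(\mathsf{KC})$, but not in intuitionistic predicate logic plus $\mathsf{KC}$. It fails on a diamond whose two middle nodes introduce the sole witnesses of $A$ and of $B$, respectively.

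Theories with full separation or comprehension, such as $\mathsf{IZF}$, remain a direction for future work. They can define infinite sequences of truth values by recursion and form their joins. The finiteness on which Lemma 4.2 rests is then no longer available.

## A Proof of Lemma 4.7

Fix $n$. Let $\theta_0$ be a single sentence axiomatizing $\mathrm{I}\Sigma_1$. Let $\mathrm{Con}_n(\theta)$ be the usual $\Pi_{n+1}$ formula saying that $\theta$, together with all true $\Pi_n$ sentences, is classically consistent. We use three standard facts.

- **Reflection** [15]. For each sentence $\theta$, $\mathsf{PA}\vdash\theta\to\mathrm{Con}_n(\theta)$.
- **Formalized second incompleteness theorem** (see [2]). $\mathsf{PA}$ proves that, for all sentences $\theta$ implying $\theta_0$, if $\mathrm{Con}_n(\theta)$ then $\mathrm{Con}_n(\theta\wedge\neg\mathrm{Con}_n(\theta))$.
- **Arithmetized completeness theorem** (see [6, 16]). For each formula defining a set $\Theta$ of sentences, there are formulas with the following property. In every model of $\mathsf{PA}+\mathrm{Con}(\Theta)$, they define a structure and a full satisfaction relation for it under which $\Theta$ holds.

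**The switches.** Let $\tau_0,\tau_1,\dots$ be a primitive recursive enumeration of the axioms of $\mathsf{PA}$, and define
$$\theta_{m+1}=\theta_m\wedge\tau_m\wedge\mathrm{Con}_n(\theta_m).$$
Let $\mathrm{Bad}(m)$ be the $\Sigma_{n+1}$ formula expressing $\neg\mathrm{Con}_n(\theta_m)$. Provably in $\mathsf{PA}$, the set of bad numbers is upward closed. By reflection and induction on $m$, $\mathsf{PA}$ proves $\theta_m$ and $\neg\mathrm{Bad}(m)$ for every standard $m$.

In a model $M$ of $T$, some $\theta_m$ is inconsistent. So there is a least bad number $\mu^M$, and it is nonstandard. Let $P_i$ be a $\Pi_{n+2}$ sentence that is $\mathsf{PA}$-equivalent to
$$\forall x\,\big(\mathrm{Bad}(x+1)\wedge\neg\mathrm{Bad}(x)\to\mathrm{bit}_i(x+1)=1\big).$$
Then $M\models P_i$ iff $\mathrm{bit}_i(\mu^M)=1$.

**The operators.** Fix $k$ and $j<2^k$. In $M\models T$, let $m$ be the largest number below $\mu^M$ with $m\equiv j\pmod{2^k}$. This number is nonstandard, definable without parameters, and not bad. By the second fact, $M$ believes that the theory
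$$\Theta=\{\theta_m,\ \neg\mathrm{Con}_n(\theta_m)\}\cup\{\text{true }\Pi_n\text{ sentences}\}$$
is consistent. Let $N$ be the structure provided by the third fact. As $m$ is nonstandard, every standard $\tau_i$ is a conjunct of $\theta_m$, so $N\models\mathsf{PA}$.

Send each $a\in M$ to the value of its numeral in $N$. This map is definable in $M$, and it is an isomorphism onto an initial segment of $N$. Identify $M$ with that segment and put $J(M)=N$. The $\Sigma_1$ sentence $\neg\mathrm{Con}(\mathsf{PA})$ persists, so $N\models T$.

Let $\chi^J(\bar x)$ say that $\chi$, with the numerals of $\bar x$ substituted, holds under the satisfaction relation. This formula does not depend on $M$, so $J$ is an operator. Every $\Pi_n$ formula true of parameters in $M$ is true of them in $N$, by the choice of $\Theta$. The same then holds for $\Sigma_n$ formulas, and so $M\prec_nN$.

Finally, the $\Sigma_1$ definition of the sequence $(\theta_x)$ gives the same values in $M$ and $N$ at arguments in $M$. Thus $N\models\mathrm{Bad}(m)$. Since $\mathrm{Con}_n(\theta_{m-1})$ is a conjunct of $\theta_m$, we also have $N\models\neg\mathrm{Bad}(m-1)$. Hence $\mu^N=m\equiv j\pmod{2^k}$, and the first $k$ switches show the bits of $j$. ∎

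## B Proof of Theorem 4.11

The Lindenbaum algebra of an extension of $\mathsf{HA}(\Lambda)$ is countable and validates $\Lambda$. Conversely, fix a countable $H$ that validates $\Lambda$.

Call $K(\bar M,\ell)$ *named* if $\bar M$ is generated by operators and each $C_j$ is the value of a sentence $R_j$. We put $C_{r+1}=\emptyset$ and $R_{r+1}=\bot$.

**Lemma B.1.** *Let $K$ be a named model on $W_H$, let $\Phi$ be a finite set of sentences, and let $h\in H$. There is a named model $K'$ on $W_H$ in which every member of $\Phi$ has the same value as in $K$, and in which some sentence has the value $\hat h$.*

*Proof.* Let $K=K(\bar M,\ell)$, with $\bar M$ generated by $M_0$ and $J_1,\dots,J_r$. We may assume that $\Phi$ contains the sentences $R_j$. The notations $C_j$, $A_w$, $\Gamma(A)$ and $\chi^{[j,i]}$ refer to $K$ throughout.

*Splitting the levels.* Let $\Gamma=\bigcup_{A\in\Phi}\Gamma(A)$. Choose $n$ such that each of the finitely many formulas $\chi^{[j,i]}$, for $\chi\in\Gamma$ and $j\le i\le r$, is classically equivalent to a $\Sigma_n$ formula. By Lemma 4.7, there are a $\Pi_{n+2}$ sentence $P$ and $n$-elementary operators $E_0$ and $E_1$ that make $P$ false and true, respectively. Define a tower $N_0\subseteq\dots\subseteq N_{2r+1}$ by
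$$N_0=E_0(M_0),\qquad N_{2j+1}=E_1(N_{2j}),\qquad N_{2j}=E_0(J_j(N_{2j-1}))\quad(j\ge1).$$
It is generated by operators.

Let $\ell'(w)=2\ell(w)+1$ if $h\in w$, and $\ell'(w)=2\ell(w)$ otherwise. This is a level map, because
$$\{\ell'\ge2j\}=C_j,\qquad\{\ell'\ge2j+1\}=C_{j+1}\cup(C_j\cap\hat h).\tag{1}$$
Put $K'=K(\bar N,\ell')$.

*Old values are preserved.* For $\chi\in\Gamma$, $s\le t\le 2r+1$ and $\bar a$ in $N_s$, we have
$$N_t\models\chi(\bar a)\iff N_s\models\chi^{[\lfloor s/2\rfloor,\lfloor t/2\rfloor]}(\bar a).\tag{2}$$
To see this, go down the tower from $t$ to $s$. An application of $E_0$ or $E_1$ does not change the truth of any $\chi^{[j,i]}(\bar a)$, by the choice of $n$. Going down across $J_j$ replaces $\chi^{[j,i]}$ by $\chi^{[j-1,i]}$.

By (2), $K'$ satisfies condition $(*)$ of Lemma 4.8 for every $A\in\Phi$. Using that lemma, then (2), and then $M_0\prec_nN_0$, we get
$$w\Vdash_{K'}A\iff N_{\ell'(w)}\models A_w\iff N_0\models(A_w)^{[0,\ell(w)]}\iff M_0\models(A_w)^{[0,\ell(w)]}.$$
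The last condition says that $M_{\ell(w)}\models A_w$, which means $w\Vdash_KA$.

*The element $h$ is named.* From now on we force in $K'$, where $R_j$ still has the value $C_j$. Let $\ell(w)=j$, and delete the nodes that force $R_{j+1}$. The remaining nodes $v\supseteq w$ carry $N_{2j+1}$ if $h\in v$, and $N_{2j}$ otherwise. We have $N_{2j}\prec_nN_{2j+1}$, and $P$ is true only in the latter. By Lemmas 2.2 and 2.1, $w\Vdash P^{R_{j+1}}$ iff $h\in w$. Nodes with $\ell(w)>j$ force $P^{R_{j+1}}$ in any case. Therefore the sentence
$$Q=\bigwedge_{j\le r}\big(R_j\to P^{R_{j+1}}\big)$$
has the value
$$\bigcap_{j\le r}\big(C_j\Rightarrow(\hat h\cup C_{j+1})\big).$$
This set contains $\hat h$. If $h\notin w$, then $w$ fails the term with $j=\ell(w)$. So the value of $Q$ is $\hat h$.

Finally, the sets in (1) are the values of $R_j$ and of $R_{j+1}\vee(R_j\wedge Q)$. Hence $K'$ is named. ∎

Enumerate $H$ as $h_0,h_1,\dots$, allowing repetitions, and enumerate the sentences of arithmetic. Let $K_0$ be a named model with $r=0$. Obtain $K_{k+1}$ from $K_k$ by Lemma B.1, applied to $h_k$ and to a set $\Phi$ containing the first $k$ sentences and $Q_0,\dots,Q_{k-1}$. Let $Q_k$ be the resulting sentence with value $\hat h_k$.

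By Lemma 4.2, the value of a sentence $A$ in $K_k$ corresponds to an element $f_k(A)\in H$. For each $A$, the sequence $f_k(A)$ is eventually constant. Call its limit $f(A)$. The map $f$ commutes with the connectives, because each $f_k$ does. It is onto, because $f(Q_k)=h_k$.

Let $U=\{A\mid f(A)=1\}$. By Propositions 4.3 and 4.9, $U$ contains $\mathsf{HA}(\Lambda)$. If $U\vdash A$, then the finitely many premises used are forced in all sufficiently late $K_k$. So is $A$, by soundness, and hence $A\in U$. It follows that $U\vdash A\leftrightarrow B$ iff $f(A)=f(B)$. Thus $f$ induces an isomorphism from the Lindenbaum algebra of $U$ onto $H$. ∎

## C Proof of Theorem 4.12

Let $\kappa_0<\kappa_1<\dots$ be the first $\omega$ inaccessible cardinals, and put $M_j=(V_{\kappa_j},\in)$. By Lévy absoluteness, $M_j\prec_1M_{j+1}$.

**The counter.** Over $\mathsf{ZFC}$, inaccessibility is $\Pi_1$. So the formula $I(x)$, saying that $x\in\omega$ and there are at least $x$ inaccessibles, is $\Sigma_2$. Let $P_i$ be a $\Pi_3$ sentence that is $\mathsf{ZFC}$-equivalent to
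$$\forall x\,\big(I(x)\wedge\neg I(x+1)\to\mathrm{bit}_i(x)=1\big).$$
The model $M_j$ has exactly $j$ inaccessibles. Hence $P_0,\dots,P_{k-1}$ form a counter on $M_0,\dots,M_{2^k-1}$. By Theorem 4.5, it remains to check that every model $K(\bar M,\ell)$ over this tower forces the axioms of $\mathsf{CZF}$ [1], Power Set and $\Sigma_1\text{-}\mathsf{LEM}$.

**Axioms of low complexity.** Extensionality, Pairing, Union, Infinity, $\Delta_0$-Separation and Power Set are intuitionistically equivalent to $\Pi_3$ sentences that are true in every $M_j$. They are forced by Lemma 2.1, and so is $\Sigma_1\text{-}\mathsf{LEM}$.

For the remaining schemes, note that a set acquires no new elements at later nodes. By persistence, $w\Vdash\forall x{\in}a\,B(x)$ iff $w\Vdash B(c)$ for all $c\in a$.

**Set Induction.** Suppose that $w\Vdash\forall a(\forall x{\in}a\,A(x)\to A(a))$, and let $v\supseteq w$. By $\in$-induction in the metatheory, $v\Vdash A(a)$ for all $a\in M_{\ell(v)}$. Hence $w\Vdash\forall aA(a)$.

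**Strong Collection.** Suppose that $w\Vdash\forall x{\in}a\,\exists yA(x,y)$. For each $c\in a$, choose $d_c\in M_{\ell(w)}$ with $w\Vdash A(c,d_c)$. Since $\kappa_{\ell(w)}$ is inaccessible, $b=\{d_c\mid c\in a\}$ belongs to $M_{\ell(w)}$. Then $w$ forces both $\forall x{\in}a\,\exists y{\in}b\,A$ and $\forall y{\in}b\,\exists x{\in}a\,A$.

**Subset Collection.** This follows from Power Set and Strong Collection. Given $a$ and $b$, the power set of $b$ is the required family: apply Strong Collection to the formula $y\in b\wedge A$. ∎
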